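\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ra}{\mathrm{Ra}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\cP}{\mathcal P_\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathbf e_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\nv}[1]{\lVert#1\rVert_V}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title[Sharp thresholds for velocity nudging of B\'enard convection]{Sharp thresholds for data assimilation of 2D B\'enard convection from velocity measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhat, Jolly and Titi showed that nudging the velocity alone recovers two-dimensional B\'enard convection, provided the nudging parameter is exponentially large and the mesh size exponentially small. We prove that the critical nudging parameter is of order $1/\kappa$, where $\kappa$ is the thermal diffusivity, and that the critical mesh size for their class of interpolants is of order $\Ra^{-1/2}$. The upper and lower bounds match between no-slip walls for every fixed viscosity as $\kappa\to0$, and between stress-free walls for every fixed Prandtl number as $\Ra\to\infty$. For orthogonal projections at large Prandtl number, $O(\Ra^{2/3})$ observations suffice; up to a logarithm, this many are needed to prevent superpolynomial growth of errors. For no-slip walls and fixed Prandtl number our fixed-mesh bound remains exponential, but we show that an adaptive mesh with $O(\Ra^{3/4})$ cells on average is enough.
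\end{abstract}

\maketitle

{\bf MSC Subject Classifications:} 35Q30, 93C20, 76E06, 34D06.

{\bf Keywords:} Continuous data assimilation, B\'enard convection, nudging, optimal resolution.

\section{Introduction}\label{intro}

A forecast has to start from a state that is known only through coarse measurements, and often only some of the physical fields are measured. Nudging completes the state by running the model with a feedback term that penalizes disagreement with the data. For an equation $du/dt=F(u)$, the scheme of Azouani, Olson and Titi \cite{AOT} is
\[
\frac{dv}{dt}=F(v)-\mu I_h(v-u),
\]
where $I_h$ interpolates observations of resolution $h$, $\mu$ is the nudging parameter, and $v(0)$ is arbitrary. Convergence theorems require $\mu$ to be large and $h$ to be small. Their conditions are usually far more demanding than computations suggest \cite{Altaf,FJJT}, which raises the question of where the true thresholds lie.

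We study this question for a fluid layer $\Omega=(0,L)\times(0,1)$ heated from below. Write the temperature as $T=1-x_2+\theta$. The non-dimensional equations are
\begin{equation}\label{Bous}
\begin{aligned}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla\Pi=\theta\ee,\qquad \nabla\cdot u=0,\\
&\partial_t\theta-\kappa\Delta\theta+(u\cdot\nabla)\theta=u_2 .
\end{aligned}
\end{equation}
All functions are $L$-periodic in $x_1$. On the walls $x_2=0,1$ we impose $\theta=0$ and either
\[
\text{(NS)}\quad u=0,\qquad\text{or}\qquad \text{(SF)}\quad u_2=\partial_2u_1=0 .
\]
These are the no-slip and stress-free conditions. The Rayleigh and Prandtl numbers are $\Ra=1/(\nu\kappa)$ and $\Pr=\nu/\kappa$.

Farhat, Jolly and Titi \cite{FJT} introduced the following algorithm, which uses no temperature data:
\begin{equation}\label{DA}
\begin{aligned}
&\partial_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla\tilde\Pi=\eta\ee-\mu I_h(v-u),\qquad \nabla\cdot v=0,\\
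&\partial_t\eta-\kappa\Delta\eta+(v\cdot\nabla)\eta=v_2 .
\end{aligned}
\end{equation}
They treat two classes of linear interpolants. After absorbing a constant into $h$, these are described by
\begin{equation}\label{app}
\n{\varphi-I_h\varphi}_{L^2}\le h\n{\nabla\varphi}_{L^2},
\end{equation}
which covers Fourier modes and volume elements, and by
\begin{equation}\label{app2}
\n{\varphi-I_h\varphi}_{L^2}\le h\n{\nabla\varphi}_{L^2}+h^2\n{A_0\varphi}_{L^2},
\end{equation}
which also covers nodal values; $A_0$ is the Stokes operator. Under (NS) they prove exponential convergence to any reference solution on the global attractor $\cA$. In the form given by Farhat, Johnston, Jolly and Titi \cite{FJJT}, the condition for the class \eqref{app} is
\begin{equation}\label{old}
\mu\gtrsim\frac1\kappa+\frac1\nu\sup_{\cA}\n{\nabla u}_{L^2}^2+\frac1{\nu\kappa^2}\sup_{\cA}\n{\nabla\theta}_{L^2}^4,\qquad \mu h^2\lesssim\nu .
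\end{equation}
With the attractor bounds of \cite{FMT}, this lower bound on $\mu$ is exponential in a power of $1/\kappa$ when $\nu$ is fixed, and is of size $\exp(C\Ra^4)$ when $\Pr=1$.

Under (SF), Farhat, Lunasin and Titi \cite{FLT} showed that the horizontal velocity suffices. They estimate the temperature coupling by the maximum principle, a device that we borrow. Cao, Jolly, Titi and Whitehead \cite{CJTW} then found algebraic bounds on the stress-free attractor. With their enstrophy bound, the second term of \eqref{old} alone still asks for $\mu\gtrsim\Ra^{3/2}$ and $h\lesssim\Ra^{-1}$ at $\Pr=1$. We are not aware of earlier necessary conditions for \eqref{DA}.

In this work we determine the order of both thresholds. Call a pair $(\mu,h)$ \emph{successful} if the $L^2$ error tends to zero for every $I_h$ satisfying \eqref{app}, every reference solution on $\cA$, and all initial data. Let $\mu_*$ be the infimum of $\mu$, and $h_*$ the supremum of $h$, over successful pairs. Suppose that $\Ra\to\infty$ in one of the regimes
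\begin{equation}\label{regime}
\text{(NS) with }\Pr\ge\frac{\Ra}{\log\Ra},\qquad
\text{(SF) with }\Pr\ge\Ra^{\alpha}\text{ for a fixed }\alpha>-\frac1{12}.
\end{equation}
The first includes every fixed viscosity, and the second every fixed Prandtl number. Our main result, Corollary \ref{main}, is that $\mu_*\asymp1/\kappa$ and $h_*\asymp\Ra^{-1/2}$. For $L=2$, for example,
\begin{equation}\label{headline}
\begin{gathered}
\frac1{4\pi^2}-o(1)\le\kappa\mu_*\le\frac1{4\pi}+o(1),\\
\sqrt{2\pi}-o(1)\le\Ra^{1/2}h_*\le4\pi+o(1).
\end{gathered}
\end{equation}
The reason is that the feedback acts on the error like the friction of a porous medium with Rayleigh number $1/(\mu\kappa)$, and convection in such a medium sets in at $4\pi^2$ \cite{Lapwood}. The same orders suffice for the class \eqref{app2}: for all initial data under (SF), and for a large ball of data under (NS).

For orthogonal projections it is known that the restriction $\mu h^2\lesssim\nu$ can be dropped \cite{AOT,DLR}. We show that this changes the exponent. At large Prandtl number, $h\sim\Ra^{-1/3}$ is enough, that is, $O(\Ra^{2/3})$ observations. With fewer, by more than a logarithmic factor, every projection amplifies some errors by more than any power of $\Ra$.

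We do not obtain the sharp thresholds for no-slip walls at fixed Prandtl number. There our fixed-mesh condition is $\mu\ge\exp(C\Ra^{3/4}\log\Ra)$. However, if the volume elements are refined according to the computed velocity $v$, then $C(\Ra^{2/3}+\Ra^{3/4}/\Pr)$ of them suffice on average, for all parameters.

Section \ref{pre} contains the functional setting and the bounds on the attractor. The sufficient conditions are proved in Section \ref{conv} and the necessary conditions in Section \ref{opt}. Section \ref{disc} discusses what remains open.

\section{Preliminaries}\label{pre}

We write $(\cdot,\cdot)$ and $\n\cdot$ for the inner product and norm of $L^2(\Omega)$, $\n\cdot_p$ for the $L^p$ norm, and $\nv\varphi=\n{\nabla\varphi}$. Throughout, $L$ is fixed and $\Ra\ge1$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $L$ and on the exponent $p$ introduced below.

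Let $H_1=L^2(\Omega)$, and let $V_1$ consist of the periodic $H^1$ functions vanishing on the walls. Let $H_0$ consist of the periodic divergence-free $L^2$ fields tangent to the walls. Under (SF) the mean of $u_1$ is conserved, and we include $\int_\Omega u_1=0$ in the definition of $H_0$. Let $V_0$ be the space of periodic $H^1$ fields in $H_0$, required to vanish on the walls under (NS). The orthogonal projector onto $H_0$ is $\cP$.

For $i=0,1$, let $A_i$ be the self-adjoint operator in $H_i$ defined by the form $(\nabla\varphi,\nabla\psi)$ on $V_i$. Then
\[
\pi\n\varphi\le\nv\varphi\quad\text{on }V_i,\qquad \n\varphi_{H^2}\le C\n{A_i\varphi}\quad\text{on }D(A_i).
\]
We require \eqref{app} on $V_0$ and \eqref{app2} on $D(A_0)$. Put $B_0(u,v)=\cP(u\cdot\nabla)v$ and $B_1(u,\theta)=u\cdot\nabla\theta$, so that $(B_i(u,\varphi),\psi)=-(B_i(u,\psi),\varphi)$. System \eqref{Bous} becomes
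\begin{equation}\label{Bousf}
u'+\nu A_0u+B_0(u,u)=\cP(\theta\ee),\qquad \theta'+\kappa A_1\theta+B_1(u,\theta)=u_2 .
\end{equation}

\begin{theorem}[\cite{FMT,Temam} for (NS), \cite{CJTW} for (SF)]
For data in $V_0\times V_1$, system \eqref{Bousf} has a unique global strong solution, continuous in $V_0\times V_1$ and locally square integrable in $D(A_0)\times D(A_1)$. It has a global attractor $\cA$, which is bounded in $V_0\times V_1$ and consists of solutions defined for all $t\in\mathbb R$.
\end{theorem}

Solutions on $\cA$ are smooth by parabolic regularity. The conduction state $(0,0)$ belongs to $\cA$. The constants in \eqref{headline} come from the number
\[
b=\max\Big\{\frac{k}{k^2+\pi^2}:\ k\in\frac{2\pi}L\mathbb N\Big\}\le\frac1{2\pi},
\]
with equality when $L$ is an even integer.

\begin{lemma}\label{buoy}
For $\xi\in V_1$ we have $\n{\cP(\xi\ee)}\le b\nv\xi$, with equality for some $\xi\neq0$.
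\end{lemma}

\begin{proof}
For $\xi=e^{ikx_1}\sin nx_2$, with $k\in\frac{2\pi}L\mathbb Z$ and $n\in\pi\mathbb N$,
\[
\cP(\xi\ee)=\frac{k}{k^2+n^2}\,e^{ikx_1}(in\cos nx_2,\ k\sin nx_2).
\]
These fields are mutually orthogonal, and $\n{\cP(\xi\ee)}=\frac{|k|}{k^2+n^2}\nv\xi$.
\end{proof}

The next estimate is a version of the background method of Doering and Constantin \cite{DC}. It bounds the Reynolds number by a multiple of
\[
R=\nu^{-1}+\kappa^{1/4}\nu^{-7/4}=(\Ra/\Pr)^{1/2}+\Ra^{3/4}/\Pr .
\]

\begin{proposition}\label{energy}
Every solution on $\cA$ satisfies $0\le T\le1$, $\n u\le C\nu R$, and
\begin{equation}\label{mean}
\limsup_{t\to\infty}\frac1t\int_0^t\nv u^2\,ds\le6L\,\nu^2\,\frac{\Ra^{3/2}}{\Pr^2}.
\end{equation}
\end{proposition}

\begin{proof}
Testing $\partial_tT+u\cdot\nabla T=\kappa\Delta T$ with $(T-1)_+$ and with $T_-$ shows that their $L^2$ norms decay exponentially. They are bounded as $t\to-\infty$, so they vanish.

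Let $\delta=\frac12(\nu\kappa)^{1/2}$, and let $\Omega_\delta$ be the set of points within distance $\delta$ of the walls. Let $\phi(x_2)$ vanish on the walls and satisfy $\phi'=1-(2\delta)^{-1}\mathbf 1_{\Omega_\delta}$, so that $|\phi|\le\frac12$. For $\mathcal F=\frac12\n u^2-(T,\phi)$ we compute
\[
\mathcal F'+\nu\nv u^2=\frac1{2\delta}\int_{\Omega_\delta}Tu_2+\kappa\int_\Omega\phi'\partial_2T\le(L\delta)^{1/2}\nv u+\frac{\kappa L}\delta .
\]
Here we used $0\le T\le1$ and $|u_2|\le\delta^{1/2}\n{\partial_2u_2(x_1,\cdot)}_{L^2(0,1)}$ on $\Omega_\delta$. Hence
\[
\mathcal F'+\frac\nu2\nv u^2\le3L(\kappa/\nu)^{1/2}.
\]
Averaging gives \eqref{mean}. Since $|\mathcal F-\frac12\n u^2|\le L/2$, the Poincar\'e and Gronwall inequalities give $\n u^2\le C(1+\kappa^{1/2}\nu^{-3/2})$ on $\cA$.
\end{proof}

Take $p=2$ under (NS), fix any $p\in(2,\infty)$ under (SF), and let $q=p/(p-1)$. By the H\"older, Gagliardo--Nirenberg and Young inequalities there is $c_1\ge1$ such that
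\begin{equation}\label{tri}
\begin{aligned}
|(B_0(w,u),w)|&\le C\n{\nabla u}_p\n w^{2/q}\nv w^{2/p}\\
&\le\frac\nu2\nv w^2+c_1\nu\Big(\frac{\n{\nabla u}_p}\nu\Big)^q\n w^2 .
\end{aligned}
\end{equation}

\begin{proposition}\label{gradient}
On $\cA$ we have
\begin{equation}\label{adm}
c_1(\n{\nabla u}_p/\nu)^q\le S,
\end{equation}
where $S=C(R^q\nu^{-4})^{q/(q+2)}$ under {\rm(SF)}, and $S=(2+R)^{C(1+R)}$ under {\rm(NS)}.
\end{proposition}

\begin{proof}
\emph{Stress-free walls.} The vorticity $\omega=\partial_1u_2-\partial_2u_1$ vanishes on the walls and solves $\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=\partial_1T$. Let $X=\n\omega_p$ and $D^2=\int|\omega|^{p-2}|\nabla\omega|^2$. Reflection across the walls and the Calder\'on--Zygmund inequality give $\n u_{W^{1,p}}\le CX$. Testing with $|\omega|^{p-2}\omega$ and using $|T|\le1$, we get
\[
\frac1p\ddt X^p+(p-1)\nu D^2\le CDX^{p/2-1}.
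\]
Integration by parts and the Gagliardo--Nirenberg inequality give
\[
X^p\le(p-1)\int|u||\omega|^{p-2}|\nabla\omega|\le CD\n u_pX^{p/2-1},\qquad \n u_p\le C\n u^{q/2}X^{1-q/2}.
\]
Thus $D^2\ge c(\nu R)^{-q}X^{p+q}$ by Proposition \ref{energy}, and
\[
\ddt X^p\le X^{p-2}\big(C\nu^{-1}-c\nu(\nu R)^{-q}X^{q+2}\big).
\]
Since $X$ is finite for all negative times, $(X/\nu)^{q+2}\le CR^q\nu^{-4}$.

\emph{No-slip walls.} We use the analytic interpolation argument for commutators; compare Rochberg and Weiss \cite{RW}. For a finite sum $\phi$ of eigenfunctions of $A_0$, the entire function
\[
F(z)=\int_\Omega(u\cdot\nabla)A_0^{-z}\phi\cdot A_0^z\phi
\]
is odd, and bounded on vertical strips. By interpolation, $D(A_0^{1/4})\subset H^{1/2}\subset L^4$ and $D(A_0^{3/4})\subset H^{3/2}\subset W^{1,4}$. Hence $|F(z)|\le C\n u\nv\phi^2$ on $\operatorname{Re}z=\frac14$. By oddness and the three lines theorem, this holds for $|\operatorname{Re}z|\le\frac14$. As $F(0)=0$, the Schwarz lemma gives $|F(s/2)|\le Cs\n u\nv\phi^2$ for $0<s<\frac12$. Letting $\phi\to A_0^{s/2}u$, we find
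\[
|(B_0(u,u),A_0^su)|\le Cs\n u\,\n{A_0^{(1+s)/2}u}^2 .
\]
Choose $s=c/(1+R)$ so that $Cs\n u\le\nu/2$ on $\cA$. Since $\n\theta\le L^{1/2}$,
\[
\frac12\ddt\n{A_0^{s/2}u}^2+\frac\nu2\n{A_0^{(1+s)/2}u}^2\le L^{1/2}\n{A_0^{(1+s)/2}u},
\]
and therefore $\n{A_0^{s/2}u}\le K:=C/\nu$ on $\cA$.

Let $r=s/(2-s)$. Interpolating between $A_0^{s/2}$ and $A_0$,
\[
\n{B_0(u,u)}\le C\n{A_0^{1/4}u}\n{A_0^{3/4}u}\le CK^{1+r}\n{A_0u}^{1-r}.
\]
Test the momentum equation with $A_0u$ and note that $(1+r)/r=2/s$. We obtain $\ddt\nv u^2\le-\nu\n{A_0u}^2$ whenever $\n{A_0u}\ge\nu\,(C(1+\nu^{-2}))^{2/s}$. Since $\n{A_0u}\ge\nv u$ and $\nv u$ is bounded as $t\to-\infty$, the norm $\nv u$ never exceeds this threshold. Finally, $\nu^{-1}\le R$.
\end{proof}

We record the size of $S$ as $\Ra\to\infty$. Under (NS) with $\Pr\ge\Ra/\log\Ra$ we have $R=O((\log\Ra)^{1/2})$, so
\begin{equation}\label{S1}
S\le\Ra^{o(1)} .
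\end{equation}
Under (SF) with $\Pr\ge\Ra^\alpha$ and $\alpha\le\frac12$, we have $R\le2\Ra^{3/4-\alpha}$ and $\nu^{-4}\le\Ra^{2-2\alpha}$. Given $\eps>0$, we can therefore fix $p$ so large that
\begin{equation}\label{S2}
S\le C\Ra^{11/12-\alpha+\eps}.
\end{equation}
In particular, $S=o(\Ra)$ in both regimes \eqref{regime}.

A strong solution of \eqref{Bousf} on $[0,\infty)$ will be called \emph{admissible} if $0\le T\le1$ and \eqref{adm} holds for all $t\ge0$. Solutions on $\cA$ are admissible, and so are motionless solutions with $0\le T\le1$.

\section{Convergence Results}\label{conv}

We understand the algorithm \eqref{DA} in the functional form
\begin{equation}\label{DAf}
\begin{aligned}
&v'+\nu A_0v+B_0(v,v)=\cP(\eta\ee)-\mu\cP I_h(v-u),\\
&\eta'+\kappa A_1\eta+B_1(v,\eta)=v_2,
\end{aligned}
\end{equation}
with initial data $(v_0,\eta_0)\in V_0\times V_1$. If $I_h$ is bounded from $V_0$ to $L^2$, as it is under \eqref{app}, the feedback is a linear term of lower order. The usual Galerkin argument then gives a unique global strong solution for every $\mu\ge0$, depending continuously on the data; see \cite{AOT,FJT}.

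The errors $w=u-v$ and $\xi=\theta-\eta$ satisfy
\begin{equation}\label{err}
\begin{aligned}
&w'+\nu A_0w+\mu\cP I_hw+\cN=\cP(\xi\ee),\\
&\xi'+\kappa A_1\xi+v\cdot\nabla\xi=-w\cdot\nabla T,
\end{aligned}
\end{equation}
where $\cN=B_0(u,u)-B_0(v,v)=B_0(u,w)+B_0(w,u)-B_0(w,w)$. We have
\[
(\cN,w)=(B_0(w,u),w)=(B_0(w,v),w).
\]
For an admissible reference solution, \eqref{tri} gives
\begin{equation}\label{N0}
|(\cN,w)|\le\frac\nu2\nv w^2+\nu S\n w^2 .
\end{equation}
The Ladyzhenskaya and Agmon inequalities give
\begin{equation}\label{N1}
\n\cN\le C\big(\nv u\nv w^{1/2}+\n w^{1/2}\nv w\big)\n{A_0w}^{1/2}.
\end{equation}
Finally, $-(w\cdot\nabla T,\xi)=((T-\frac12)w,\nabla\xi)$ and $|T-\frac12|\le\frac12$, so
\begin{equation}\label{xi}
\frac12\ddt\n\xi^2+\kappa\nv\xi^2\le\frac12\n w\nv\xi .
\end{equation}

\begin{theorem}\label{th1}
Let $I_h$ satisfy \eqref{app}, and let $(u,\theta)$ be admissible. Suppose that
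\begin{equation}\label{mu1}
\bar\mu:=\mu\Big(1-\frac{\mu h^2}{2\nu}\Big)-\nu S>\frac b{2\kappa}.
\end{equation}
Then, for all initial data, $E=\n w^2+2b\n\xi^2$ satisfies $E(t)\le e^{-\gamma t}E(0)$, where
\[
\gamma=2\big(1-\sqrt{b/(2\kappa\bar\mu)}\big)\min\{\bar\mu,\pi^2\kappa\}.
\]
In particular, the conclusion holds if $\mu>b/\kappa+2\nu S$ and $\mu h^2\le\nu$.
\end{theorem}

\begin{proof}
By \eqref{app} and Young's inequality,
\[
\mu(I_hw,w)\ge\mu\n w^2-\frac\nu2\nv w^2-\frac{\mu^2h^2}{2\nu}\n w^2 .
\]
Together with \eqref{N0} and Lemma \ref{buoy}, this gives $\frac12\ddt\n w^2+\bar\mu\n w^2\le b\n w\nv\xi$. Adding $2b$ times \eqref{xi}, we obtain
\[
\frac12E'+\bar\mu\n w^2+2b\kappa\nv\xi^2\le2b\n w\nv\xi
\le\sqrt{\frac b{2\kappa\bar\mu}}\,\big(\bar\mu\n w^2+2b\kappa\nv\xi^2\big).
\]
The Poincar\'e and Gronwall inequalities complete the proof.
\end{proof}

Next we treat the class \eqref{app2}. In \cite[Theorem 3.3]{FJT} the parameter $\mu$ depends on the size of the initial data. Here that dependence appears only under (NS).

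\begin{theorem}\label{th2}
There is a constant $C$ with the following property. Let $I_h$ satisfy \eqref{app2}, let $(u,\theta)$ be admissible, and suppose that
\[
\mu\ge C(\kappa^{-1}+\nu S),\qquad 16\mu h^2\le\nu .
\]
Under {\rm(NS)}, suppose also that for some $\beta>0$,
\begin{equation}\label{mu2}
\nv{w(0)}\le\beta,\qquad\n{\xi(0)}\le\beta,\qquad \mu\ge C(\nu^{-1}+\nu S^2+\nu^{-3}\beta^4).
\end{equation}
Then \eqref{DAf} has a unique global strong solution, and $F=\n w^2+\frac\nu\mu\nv w^2+2b\n\xi^2$ satisfies
\[
F(t)\le e^{-\min\{\mu/2,\pi^2\kappa\}t}F(0).
\]
\end{theorem}

\begin{proof}
Let $\ell^2=\nu/\mu\le1$ and $Z=\n{w+\ell^2A_0w}$. By the spectral theorem, each of $\n w$, $2\ell\nv w$ and $\ell^2\n{A_0w}$ is at most $Z$. Since $h\le\ell/4$, it follows that $\n{w-I_hw}\le\frac3{16}Z$. By \eqref{N0} and $\nu S\le\mu/16$, also $|(\cN,w)|\le\frac3{16}\mu Z^2$. Assume for the moment that
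\begin{equation}\label{claim}
\ell^2|(\cN,A_0w)|\le\frac\mu8Z^2 .
\end{equation}
Test the first equation of \eqref{err} with $w+\ell^2A_0w$, and add $2b$ times \eqref{xi}. The result is
\[
\frac12F'+\frac\mu2Z^2+2b\kappa\nv\xi^2\le2bZ\nv\xi\le\frac b\kappa Z^2+b\kappa\nv\xi^2 .
\]
As $\mu\ge4b/\kappa$ and $Z^2\ge\n w^2+\ell^2\nv w^2$, the stated decay holds for as long as \eqref{claim} does.

Under (SF), let $\zeta$ be the vorticity of $w$. It vanishes on the walls, and $\n{\nabla\zeta}=\n{A_0w}$. Hence
\[
(\cN,A_0w)=(v\cdot\nabla\zeta+w\cdot\nabla\omega,\zeta)=-(\omega w,\nabla\zeta).
\]
Since $\n w_{2p/(p-2)}\le C\n w^{1-2/p}\nv w^{2/p}\le C\ell^{-2/p}Z$, we get
\[
\ell^2|(\cN,A_0w)|\le C\nu S^{1/q}\ell^{-2/p}Z^2=C\mu(\nu S/\mu)^{1/q}Z^2 .
\]
This proves \eqref{claim} at all times.

Under (NS), put $W=\nu\n{A_0w}^2+\mu\nv w^2$, and work on the maximal initial interval on which $\nv w\le2\beta$. There, by \eqref{N1}, Young's inequality and \eqref{mu2},
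\[
|(\cN,A_0w)|\le\frac\nu8\n{A_0w}^2+C(\nu S^2+\nu^{-3}\beta^4)\nv w^2\le\frac W8 .
\]
This implies \eqref{claim}, and so $\n\xi^2\le F(0)/(2b)\le C\beta^2$. Now test the first equation of \eqref{err} with $A_0w$ alone. We have $\mu\n{w-I_hw}\n{A_0w}\le\frac3{16}W$ and $\n\xi\n{A_0w}\le\frac18W+\frac2\nu\n\xi^2$, whence
\[
\ddt\nv w^2+\mu\nv w^2\le C\beta^2/\nu\le\mu\beta^2 .
\]
Thus $\nv w\le\beta$, and the interval is $[0,\infty)$.

These estimates hold for the Galerkin approximations of \eqref{err} in the eigenfunctions of $A_0$ and $A_1$, and they bound $w$ in $L^\infty(V_0)\cap L^2(D(A_0))$. This gives existence, the $V_1$ regularity of $\eta$ following from its linear equation. For uniqueness, test the velocity equation for the difference of two solutions with $A_0$ applied to that difference, and use the $L^2$ estimate for the temperature. Viscosity absorbs the top-order part of the feedback because $16\mu h^2\le\nu$, and Gronwall's lemma applies.
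\end{proof}

In the first regime of \eqref{regime}, the lower bound on $\mu$ in \eqref{mu2} is $o(1/\kappa)$ whenever $\beta/\nu\le\Ra^{1/5}$. By \eqref{S1}, this includes the usual choice $v_0=0$, $\eta_0=0$. So $\mu\sim1/\kappa$ and $h\sim\Ra^{-1/2}$ suffice for nodal data as well.

For an orthogonal projection, the unobserved part of the velocity is forced only by the unresolved part of the temperature. We exploit this by giving the temperature error the small weight $h$. The next theorem applies, for example, to volume elements.

\begin{theorem}\label{th3}
Let $I_h$ be an orthogonal projection in $L^2(\Omega)^2$ that satisfies \eqref{app} on $V_0$ and on $V_1\ee$. Let $(u,\theta)$ be admissible, and suppose that
\[
16\,\Ra\,h^3\le1,\qquad 8Sh^2\le1,\qquad \mu\ge\frac1{\kappa h}+2\nu S .
\]
Then, for all initial data, $E_h=\n w^2+2h\n\xi^2$ satisfies
\begin{equation}\label{decay}
E_h(t)\le e^{-\frac{\pi^2}2\min\{\nu,\kappa\}t}E_h(0).
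\end{equation}
\end{theorem}

\begin{proof}
Let $y=\n{I_hw}$, so that $\n w^2\le y^2+h^2\nv w^2$. By \eqref{N0}, with $\sigma=\nu S$,
\begin{equation}\label{key}
|(\cN,w)|\le\frac{5\nu}8\nv w^2+\sigma y^2,\qquad \mu\ge\frac1{\kappa h}+2\sigma .
\end{equation}
By orthogonality,
\[
(\xi\ee,w)=(\xi\ee,I_hw)+(\xi\ee-I_h(\xi\ee),w-I_hw)\le(\pi^{-1}y+h^2\nv w)\nv\xi .
\]
Add $2h$ times \eqref{xi} to the energy identity for $w$. Since $\pi^{-1}+h\le1$,
\begin{align*}
\frac12E_h'+\frac{3\nu}8\nv w^2+(\mu-\sigma)y^2+2h\kappa\nv\xi^2
&\le(y+2h^2\nv w)\nv\xi\\
&\le h\kappa\nv\xi^2+\frac{y^2}{2\kappa h}+\frac{2h^3}\kappa\nv w^2 .
\end{align*}
As $2h^3/\kappa\le\nu/8$, we conclude that
\begin{equation}\label{diss}
E_h'+\frac\nu2\nv w^2+\mu y^2+2h\kappa\nv\xi^2\le0,
\end{equation}
which implies \eqref{decay}.
\end{proof}

By \eqref{S1} and \eqref{S2}, $O(\Ra^{2/3})$ volume elements thus suffice in the first regime of \eqref{regime}, and in the second when $\alpha>\frac14$.

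We now remove $S$ altogether by letting the mesh follow the computed solution. Adaptive nudging parameters were considered in \cite{BP,CFLS}, and moving observations in \cite{BBJ}. The refinement rule and the way of counting cells go back to Birman and Solomyak \cite{BS}.

Let $n$ be the least positive integer for which $h=\max\{L,1\}/(\pi n)$ satisfies $16\,\Ra\,h^3\le1$. Divide $\Omega$ into $n\times n$ equal rectangles, and call this the base mesh. By scaling, every rectangle $Q$ similar to $\Omega$ satisfies
\begin{equation}\label{L4}
\n\varphi_{L^4(Q)}^2\le c_2|Q|^{1/2}\big(\n{\nabla\varphi}_{L^2(Q)}^2+|\varphi_Q|^2\big),
\end{equation}
where $\varphi_Q$ is the mean over $Q$. Put $\delta=\nu/(4c_2)$ and $t_0=0$, and repeat the following steps.
\begin{enumerate}
\item Starting from the base mesh, split a cell $Q$ into four equal cells whenever $|Q|^{1/2}\n{\nabla v(t_j)}_{L^2(Q)}>\delta$, until no such cell remains.
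\item Let $I_h$ be averaging over the resulting cells, let $a_j$ be their least area, and set $\mu=1/(\kappa h)+\nu/a_j$.
\item Solve \eqref{DAf} until the first time $t_{j+1}\le\infty$ at which $L^{1/2}\nv{v(t)-v(t_j)}=\delta$.
\end{enumerate}

\begin{theorem}\label{th4}
Let $(u,\theta)$ be a solution on $\cA$, under either boundary condition and at any Prandtl number. For all initial data, this scheme is defined for all $t\ge0$ and satisfies \eqref{decay}. The number $N(t)$ of cells in use obeys
\[
\limsup_{t\to\infty}\frac1t\int_0^tN(s)\,ds\le C\Big(\Ra^{2/3}+\frac{\Ra^{3/4}}{\Pr}\Big).
\]
\end{theorem}

\begin{proof}
Averaging over any refinement of the base mesh satisfies \eqref{app} on all of $H^1$. On $[t_j,t_{j+1})$ every cell has $|Q|^{1/2}\n{\nabla v}_{L^2(Q)}\le2\delta$. By \eqref{L4},
\[
|(\cN,w)|=|(B_0(w,v),w)|\le\frac\nu2\nv w^2+\frac\nu{2a_j}\n{I_hw}^2 .
\]
Thus \eqref{key} holds with $\sigma=\nu/(2a_j)$, and \eqref{diss} follows.

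The cells of a given area $a$ that are split at time $t_j$ are disjoint. Their number is therefore at most $\min\{L/a,\ a\delta^{-2}\nv{v(t_j)}^2\}$. The possible areas form a geometric sequence, so there are at most $C\nv{v(t_j)}/\nu$ splittings in all. Moreover, $1/a_j\le\max\{n^2/L,\ 4\delta^{-2}\nv{v(t_j)}^2\}$. Hence, on $[t_j,t_{j+1})$,
\begin{equation}\label{count}
N(t)\le C\big(\Ra^{2/3}+\nv{v(t)}/\nu\big),\qquad 1/a_j\le C\big(\Ra^{2/3}+\nv{v(t)}^2/\nu^2\big).
\end{equation}

Suppose that $t_j\uparrow t_*<\infty$. Let $C'$ denote constants that may depend on the parameters and the data, but not on $j$. By \eqref{count}, $\mu\le C'(1+\nv w^2)$. Testing \eqref{err} with $A_0w$ and using \eqref{N1}, we obtain
\[
\ddt\nv w^2+\nu\n{A_0w}^2\le C'\big(1+\nv w^2+\mu\n{I_hw}^2\big)\big(1+\nv w^2\big).
\]
The first factor is integrable by \eqref{diss}. So $w\in L^\infty(0,t_*;V_0)\cap L^2(0,t_*;D(A_0))$, $\mu$ is bounded, and $w'\in L^2(0,t_*;H_0)$. Then $v\in C([0,t_*];V_0)$, which contradicts step (3).

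The scheme is therefore global. Since $\int_0^\infty\nv w^2\,dt<\infty$ by \eqref{diss}, the bound on the mean of $N$ follows from \eqref{count} and \eqref{mean}.
\end{proof}

\section{Optimality Results}\label{opt}

We first take the conduction state as the reference solution. Linear instability alone would not prevent every solution of \eqref{DAf} from eventually returning to it. The next lemma excludes this by a classical argument on stable sets; compare \cite[Chapter 6]{Henry}.

\begin{lemma}\label{baire}
Let $(u,\theta)=(0,0)$, and let $\cP I_h$ be bounded and self-adjoint on $H_0$. Suppose that
\[
\mathcal Q(v,\eta)=2(\eta,v_2)-\nu\nv v^2-\kappa\nv\eta^2-\mu(I_hv,v)
\]
is positive at some point of $V_0\times V_1$. Then the initial data for which the solution of \eqref{DAf} tends to zero in $L^2$ form a meagre subset of $V_0\times V_1$.
\end{lemma}

\begin{proof}
Here the constants may depend on all the parameters. Write \eqref{DAf} as $Y'=\mathcal LY-\mathcal B(Y,Y)$, with $Y=(v,\eta)$, and let $\Phi_t$ be its semiflow. The operator $\mathcal L$ is self-adjoint, has compact resolvent, and has quadratic form $\mathcal Q$. Choose $\gamma>0$ below its top eigenvalue and outside its spectrum, and let $J=\operatorname{sgn}(\mathcal L-\gamma)$. Then $J$ is bounded on $V_0\times V_1$, and $(J(\mathcal L-\gamma)Z,Z)\ge c\nv Z^2$.

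If $Z$ is the difference of two solutions whose $V$-norms are at most $\delta$, then
\begin{equation}\label{cone}
\frac12\ddt(JZ,Z)-\gamma(JZ,Z)\ge(c-C\delta)\nv Z^2\ge0,
\end{equation}
once $\delta$ is fixed small enough. By parabolic smoothing, a solution that tends to zero in $L^2$ does so in $V_0\times V_1$. Its initial value thus lies in one of the closed sets
\[
F_n=\{Y_0:\ \nv{\Phi_tY_0}\le\delta\text{ for all }t\ge n\},\qquad n\in\mathbb N .
\]
It suffices to show that these have empty interior.

Suppose that $Y_0$ is interior to $F_n$. The difference $Z$ of two solutions starting in $F_n$ stays bounded, so \eqref{cone} forces $(JZ(n),Z(n))\le0$. Let $U$ be the time-$n$ solution operator of the equation linearized along $Y=\Phi_tY_0$. Passing to the $L^2$ limit in difference quotients gives $(JUZ_0,UZ_0)\le0$ for all $Z_0\in V_0\times V_1$. Since $J$ has the eigenvalue $1$, the range of $U$ is not dense in $H_0\times H_1$.

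Consequently the adjoint linearized equation has a solution $\Psi$ with $\Psi(n)\ne0$ and $\Psi(0)=0$. It is strong for $t<n$, and the antisymmetry of $\mathcal B$ gives
\[
\n{\Psi'+\mathcal L\Psi}\le C\n Y_\infty\nv\Psi,\qquad \n Y_\infty\in L^2(0,n).
\]
By the backward uniqueness theorem of Bardos and Tartar \cite{BT} (see also \cite[Section III.6]{Temam}), applied in reversed time, a strong solution of such an inequality with $\Psi(0)=0$ vanishes identically. This is a contradiction.
\end{proof}

We will also need unobserved velocity fields at a prescribed scale. Fix a nonzero smooth radial function $\chi$ with compact support in the open unit disc. Suppose that $I_h$ has rank $N$, and that we are given more than $N$ disjoint discs in $\Omega$ with radius $1/m$ and centers $x^i$. Then some nonzero linear combination $\varphi$ of the fields $(\nabla^\perp\chi)(m(x-x^i))$ lies in the kernel of $I_h$. As the supports are disjoint,
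\begin{equation}\label{bump}
I_h\varphi=0,\qquad \n{\varphi_2}^2=\tfrac12\n\varphi^2,\qquad \nv\varphi=c_3m\n\varphi,
\end{equation}
with an absolute constant $c_3$.

\begin{theorem}\label{fail}
Let $0<\eps<b^2/2$, and let $\Ra$ be large enough in terms of $\eps$ and $L$. Take $(u,\theta)=(0,0)$. Under either boundary condition and at any Prandtl number, the following hold.
\begin{enumerate}
\item[(a)] If $I_h$ is any orthogonal projection and $0\le\mu\le(b^2-\eps)/\kappa$, then \eqref{DAf} fails to converge for a residual set of initial data.
\item[(b)] There is a finite-rank operator $I_h$ satisfying \eqref{app} with $h=2(b^2-2\eps)^{-1/2}\Ra^{-1/2}$ such that, for every $\mu\ge0$, \eqref{DAf} fails to converge for some initial data.
\item[(c)] If $I_h$ is an orthogonal projection of rank at most $c\,\Ra^{1/2}$, then the conclusion of {\rm(a)} holds for every $\mu\ge0$.
\end{enumerate}
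\end{theorem}

\begin{proof}
(a) We use only that $\cP I_h$ is bounded and self-adjoint, with $(I_hv,v)\le\n v^2$. Let $\eta^*$ be extremal in Lemma \ref{buoy}, with $\nv{\eta^*}=1$. Since $V_0$ is dense in $H_0$, there is $v^*\in V_0$, depending only on $\eps$ and $L$, such that $\n{v^*}=1$ and $b^*=(\eta^*,v^*_2)$ satisfies $(b^*)^2\ge b^2-\eps/2$. Then
\[
\mathcal Q(\kappa v^*,b^*\eta^*)\ge\kappa\big((b^*)^2-\mu\kappa-\Ra^{-1}\nv{v^*}^2\big)>0
\]
for large $\Ra$, and Lemma \ref{baire} applies.

(b) Choose $j\in\pi\mathbb N$ with $(b^2-2\eps)\Ra\le j^2\le(b^2-\eps)\Ra$. Let $\phi$ be the $L^2$ normalization of $(\sin jx_2,0)$ under (NS), or of $(\cos jx_2,0)$ under (SF). Then $A_0\phi=j^2\phi$. Let $P$ project onto the eigenfunctions of $A_0$ with eigenvalue less than $j^2$, and set
\[
I_hv=Pv-(v,\phi)\phi .
\]
For $v\in V_0$ we have $\n{v-I_hv}\le2\n{v-Pv}\le2j^{-1}\nv v$, which gives \eqref{app}. If $\mu\le(b^2-\eps)/\kappa$, the proof of (a) applies. Otherwise $\mu>\nu j^2$, and $v=e^{(\mu-\nu j^2)t}\phi$, $\eta=0$ is a growing solution of \eqref{DAf}.

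(c) Take $m=\Ra^{1/4}/(2c_3)$. The domain contains $cm^2$ disjoint discs of radius $1/m$, so there is a field $\varphi$ as in \eqref{bump}. Then
\[
\mathcal Q(\kappa^{1/2}\varphi,\nu^{1/2}\varphi_2)\ge\big(\Ra^{-1/2}-2c_3^2m^2\Ra^{-1}\big)\n\varphi^2>0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{main}
Under either boundary condition,
\begin{gather*}
b^2-o(1)\le\kappa\mu_*\le\frac b2+\frac S\Ra,\\
\Big(b+\frac{2S}\Ra\Big)^{-1/2}\le\Ra^{1/2}h_*\le\frac2b+o(1),
\end{gather*}
where $o(1)\to0$ as $\Ra\to\infty$, uniformly in $\Pr$. In the regimes \eqref{regime} we have $S/\Ra\to0$, and so $\mu_*\asymp1/\kappa$ and $h_*\asymp\Ra^{-1/2}$.
\end{corollary}

\begin{proof}
Condition \eqref{mu1} holds if $\mu>b/(2\kappa)+\nu S$ and $h$ is small. It also holds if $h^{-2}>b\,\Ra+2S$ and $\mu=\nu/h^2$. This gives the two bounds that involve $S$. The lower bound on $\mu_*$ is Theorem \ref{fail}(a), applied to spectral projections of $A_0$. The upper bound on $h_*$ is Theorem \ref{fail}(b), since \eqref{app} remains true when $h$ is increased.
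\end{proof}

It remains to examine the number $\Ra^{2/3}$ in Theorem \ref{th3}. A temperature field with values in $[0,1]$ can contain many thin layers that are each heated from below. Their instabilities grow substantially before the layers diffuse away. Our proof uses the displacement formulation familiar from the viscous Rayleigh--Taylor problem \cite{GT}, with thermal diffusion as a perturbation.

\begin{theorem}\label{growth}
There are constants $c,C>0$ with the following property. Let $C\le\Lambda\le\min\{\Pr,c\,\Ra\}$, let $I_h$ be any orthogonal projection of rank at most $c(\Ra/\Lambda)^{2/3}$, and let $\mu\ge0$. Under either boundary condition, there are an admissible reference solution and initial data with $w(0)\neq0$ and $\xi(0)\neq0$ such that
\[
\sup_{t\ge0}\n{w(t)}\ge e^{c\sqrt\Lambda}\n{w(0)},\qquad
\sup_{t\ge0}\n{\xi(t)}\ge\Ra^{-1}e^{c\sqrt\Lambda}\n{\xi(0)} .
\]
\end{theorem}

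\begin{proof}
\emph{Step 1: the reference solution.} Choose $m\in\pi\mathbb N$ between $\frac12(\Ra/\Lambda)^{1/3}$ and $(\Ra/\Lambda)^{1/3}$. Then $m$ is large, and
\begin{equation}\label{m}
\nu\kappa m^3\le1/\Lambda,\qquad \nu^2m^3\ge1/8 .
\end{equation}
With $m_\pm=m\pm\pi$, take $u=0$ and
\[
\theta=\frac1{2\pi}\big(e^{-\kappa m_+^2t}\sin m_+x_2-e^{-\kappa m_-^2t}\sin m_-x_2\big).
\]
This solves \eqref{Bousf}. Initially $\theta=\pi^{-1}\sin\pi x_2\cos mx_2$, so $|\theta|\le\min\{x_2,1-x_2\}$. By the maximum principle the solution is admissible.

Let $g=-\partial_2T$ and $g_0=g|_{t=0}$. Then $|g_0|\le Cm$ and $g_0\ge\frac m\pi\sin\pi x_2\sin mx_2$. The set where $g_0\ge m/(4\pi)$ therefore contains $cm^2$ disjoint discs of radius $1/m$. Using these discs, choose $\varphi$ as in \eqref{bump}, so that $(g_0\varphi_2,\varphi_2)\ge\frac m{8\pi}\n\varphi^2$. Set $\gamma=c_4/(\nu m)$, where $c_4>0$ is fixed with $8c_4^2+2c_4c_3^2\le1/(8\pi)$. By \eqref{m},
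\begin{equation}\label{neg}
\gamma^2\n\varphi^2+2\gamma\nu\nv\varphi^2\le(g_0\varphi_2,\varphi_2).
\end{equation}

\emph{Step 2: an energy for the linearized error.} Let $\mathcal M=\nu A_0+\mu\cP I_h$, which is self-adjoint with $\mathcal M\ge\nu A_0$. Consider the linearization of \eqref{err},
\[
w'+\mathcal Mw=\cP(\xi\ee),\qquad \xi'+\kappa A_1\xi=gw_2,
\]
with $w(0)=\gamma\varphi$ and $\xi(0)=g_0\varphi_2$. Define
\[
X=\varphi+\int_0^tw\,ds,\qquad Y=e^{-\gamma t}X,\qquad \rho=e^{-\gamma t}(\xi-g_0X_2).
\]
Then $Y(0)=\varphi$, $Y'(0)=0$, $\rho(0)=0$, and
\begin{align}
Y''+(2\gamma+\mathcal M)Y'+\gamma(\gamma+\mathcal M)Y&=\cP\big((g_0Y_2+\rho)\ee\big),\label{Y}\\
\rho'+(\gamma+\kappa A_1)\rho&=(g-g_0)(Y_2'+\gamma Y_2)-\kappa A_1(g_0Y_2).\label{rho}
\end{align}
Put $\mathcal E=\n{Y'}^2+\gamma^2\n Y^2+\gamma(\mathcal MY,Y)-(g_0Y_2,Y_2)$. From $I_h\varphi=0$, \eqref{neg} and \eqref{Y},
\begin{equation}\label{E}
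\mathcal E(0)\le-\gamma\nu\nv\varphi^2,\qquad \mathcal E'\le-2\nu\nv{Y'}^2+2(\rho,Y_2').
\end{equation}

\emph{Step 3: the effect of diffusion.} We measure $\rho$ in the seminorm $[f]=\n{\partial_1A_1^{-1}f}$. It weights the mode $e^{ikx_1}\sin nx_2$ by $a(k,n)=|k|/(k^2+n^2)$. Let $\psi\in V_0$, and let $\hat\psi_{k,n}$ be the coefficients of $\psi_2$ in these modes. By incompressibility, only $k\ne0$ occurs, and the corresponding cosine coefficient of $\psi_1$ is $in\hat\psi_{k,n}/k$. Hence
\[
\frac L2\sum_{k\ne0,\,n}a(k,n)^{-2}|\hat\psi_{k,n}|^2\le\nv\psi^2 .
\]
For $j\in\pi\mathbb N$, multiplication by $\cos jx_2$ shifts $n$ to $n\pm j$, and $a(k,n)a(k,n\pm j)\le4/j^2$. It follows that
\begin{equation}\label{dual}
|(f,\psi_2)|\le[f]\nv\psi,\qquad [\psi_2\cos jx_2]\le Cj^{-2}\nv\psi .
\end{equation}

The function $g-g_0$ is a combination of $\cos m_\pm x_2$ with coefficients bounded by $C\kappa m^3t$. Also, $[A_1(g_0Y_2)]=\n{g_0\partial_1Y_2}\le Cm\nv Y$. So the right side of \eqref{rho} has seminorm at most
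\[
C\kappa m\big(t\nv{Y'}+(1+\gamma t)\nv Y\big).
\]
Let $\tau\ge1$, $t_1=\tau/\gamma$ and $D^2=\int_0^{t_1}\nv{Y'}^2dt$. On $[0,t_1]$ we have $\nv Y\le\nv\varphi+t_1^{1/2}D$. The heat semigroup contracts $[\,\cdot\,]$, so Duhamel's formula and Young's convolution inequality yield
\[
\int_0^{t_1}[\rho]^2dt\le C\frac{\kappa^2m^2\tau^4}{\gamma^4}\big(D^2+\gamma\nv\varphi^2\big)
\le C\frac{\nu^2\tau^4}{\Lambda^2}\big(D^2+\gamma\nv\varphi^2\big),
\]
where the last step uses \eqref{m}.

\emph{Step 4: growth.} Choose $\tau=c\sqrt\Lambda$ so that $C\tau^4/\Lambda^2\le\frac12$; it is large because $\Lambda$ is. By \eqref{E} and \eqref{dual}, $\mathcal E'\le-\nu\nv{Y'}^2+[\rho]^2/\nu$. Integrating,
\[
\mathcal E(t_1)\le-\tfrac12\gamma\nu\nv\varphi^2=-\tfrac12c_4c_3^2\,m\n\varphi^2 .
\]
Since $\mathcal E\ge-Cm\n Y^2$, we find $\n{X(t_1)}\ge ce^\tau\n\varphi$. Therefore
\[
\max_{[0,t_1]}\n w\ge\frac{ce^\tau-1}\tau\n{w(0)}\ge2e^{\tau/2}\n{w(0)} .
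\]
This maximum exceeds $\n{w(0)}$, so the inequality $\ddt\n w\le-\nu\n w+\n\xi$ implies $\max\n\xi\ge\nu\max\n w$. On the other hand, $\n{\xi(0)}\le C\nu m^2\n{w(0)}$ and $m^2\le\Ra^{2/3}$. As $\Ra$ is large,
\[
\max_{[0,t_1]}\n\xi\ge2\Ra^{-1}e^{\tau/2}\n{\xi(0)} .
\]

Finally, solve the nonlinear system \eqref{err} with these data multiplied by $\lambda>0$. As $\lambda\to0$, the solution divided by $\lambda$ converges in $C([0,t_1];L^2)$ to the linearized one. The theorem follows by taking $\lambda$ small.
\end{proof}

In particular, suppose that $\Pr\ge\Ra^{1/4}$, and that for some weight $a>0$ the estimate
\[
\n{w(t)}^2+a\n{\xi(t)}^2\le\Ra^K\big(\n{w(0)}^2+a\n{\xi(0)}^2\big),\qquad t\ge0,
\]
holds for all admissible reference solutions and all data. Taking $\Lambda=C_K(\log\Ra)^2$ shows that, for large $\Ra$, the projection has rank at least
\[
c_K\,\Ra^{2/3}(\log\Ra)^{-4/3}.
\]
Thus, in the ranges noted after Theorem \ref{th3}, the count $\Ra^{2/3}$ is optimal for that theorem up to a logarithm, however the observations are placed.

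\section{Discussion and final remarks}\label{disc}

The natural complete statement would be that $\mu_*\asymp1/\kappa$ and $h_*\asymp\Ra^{-1/2}$ also between no-slip walls at fixed Prandtl number. We have proved the necessary conditions in that case, but not the matching sufficient ones. The obstacle is the uniform-in-time estimate \eqref{N0}, for which we have no algebraic constant under (NS).

It is tempting to use the algebraic mean bound \eqref{mean} instead. However, the temperature is not nudged, so the energy method only gives a decay rate of the form $\min\{\mu-C\nv{u(t)}^2/\nu,\ c\kappa\}$. Short bursts of enstrophy could make the mean of this minimum negative even when the mean of its first entry is large. The same point arises in the last step of the proof of \cite[Theorem 3.2]{FJT}. The version in \cite{FJJT} uses uniform bounds and is not affected. Theorem \ref{th4} avoids the difficulty by refining the mesh during such bursts.

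Two smaller gaps remain. We do not know the limiting behavior of $\kappa\mu_*$ within the interval $[b^2,b/2]$. Also, the reference solution in Theorem \ref{growth} is not on the attractor, and the growth found there may be transient. If one asks only for eventual convergence on $\cA$, our results at large Prandtl number place the least rank of a projection between $c\,\Ra^{1/2}$ and $C\Ra^{2/3}$.

Finally, the thresholds studied here concern the worst reference solution, as any theorem valid on the whole attractor must. They are consistent with the success of smaller nudging parameters and coarser data for the particular flows computed in \cite{Altaf,FJJT}.

\end{document}
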